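\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\CR}{\mathds{R}}
\newcommand{\CC}{\mathds{C}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\Dmax}{D_{\mathrm{max}}}

\begin{document}
\title[Nonlocal boundary conditions: a short proof]{Diffusion with nonlocal
boundary conditions: a short proof by the parabolic maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

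\begin{abstract}
Let $A_\mu$ be a second order elliptic operator in nondivergence form on a
bounded, Dirichlet regular set $\Omega$, with the boundary condition
\[
u(z)=\int_\Omega u(x)\,\mu(z,dx),\qquad z\in\partial\Omega .
\]
Arendt, Kunkel and Kunze showed that $A_\mu$ generates a holomorphic semigroup
of positive, compact, strong Feller contractions on $L^\infty(\Omega)$ which
converges exponentially fast to a projection of finite rank. We give a short
proof of their theorem under the same hypotheses. It rests on one pointwise
inequality for solutions of $\lambda u-\cA u=f$, obtained by applying the
parabolic Aleksandrov maximum principle to $\Re(e^{\lambda t}u(x))$. This
inequality yields the existence of the resolvent, the holomorphic estimate and
the absence of nonzero imaginary spectrum. No generation result for local
boundary conditions or on $\CR^d$ is used.
\end{abstract}

\maketitle

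\section{Introduction}

Nonlocal boundary conditions entered the theory of diffusion processes through
the work of Feller \cite{feller} on an interval and of Ventsel' \cite{ventsel}
in higher dimensions. On smooth domains, the corresponding semigroups were
constructed by Sato and Ueno \cite{su}, Taira \cite{taira}, and Galakhov and
Skubachevski{\u\i} \cite{gs}, among others. Arendt, Kunkel and Kunze
\cite{akk16} treated conditions of Dirichlet type on rough domains and obtained
a holomorphic semigroup on all of $L^\infty$. The purpose of this article is to
simplify the proof of their main theorem.\medskip

The differential expression and the boundary condition in question are
\[
\cA u := \sum_{i,j=1}^d a_{ij}D_iD_ju+\sum_{j=1}^d b_jD_ju+c_0u
\qquad\text{and}\qquad
u(z)=\int_\Omega u(x)\,\mu(z,dx),\quad z\in\partial\Omega .
\]
They describe a diffusion in $\Omega$ which, on hitting $z\in\partial\Omega$,
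is restarted according to the sub-probability measure $\mu(z)$; the missing
mass accounts for killing. See \cite{bp} for a probabilistic treatment.

Our standing assumptions are those of \cite{akk16}. The regularity notions in
them are recalled in Section~\ref{s.elliptic}.

\begin{hyp}\label{h.coeff}
The set $\Omega\subset\CR^d$ is open, bounded and Dirichlet regular. The
coefficients are real, with $a_{ij}=a_{ji}\in C(\overline\Omega)$,
$b_j,c_0\in L^\infty(\Omega)$ and $c_0\le0$. For some $\eta>0$,
\[
\sum_{i,j=1}^d a_{ij}(x)\xi_i\xi_j\ge\eta|\xi|^2
\qquad (x\in\Omega,\ \xi\in\CR^d).
\]
In addition, all $a_{ij}$ are Dini continuous, or $\Omega$ has the uniform
exterior cone property.
\end{hyp}

\begin{hyp}\label{h.mu}
Each $\mu(z)$, $z\in\partial\Omega$, is a positive Borel measure on $\Omega$ of
mass at most $1$. For every bounded continuous $u:\Omega\to\CC$, the function
\[
(\Phi u)(z):=\int_\Omega u(x)\,\mu(z,dx)
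\]
is continuous on $\partial\Omega$.
\end{hyp}

Function spaces are complex, and $\|\cdot\|$ is the supremum norm or the
associated operator norm. With
$W(\Omega):=\bigcap_{1<p<\infty}W^{2,p}_{\mathrm{loc}}(\Omega)$ and
\[
\Dmax:=\{u\in C(\overline\Omega)\cap W(\Omega):\cA u\in L^\infty(\Omega)\},
\]
the operator $A_\mu$ on $L^\infty(\Omega)$ is given by
\[
D(A_\mu):=\{u\in\Dmax: u|_{\partial\Omega}=\Phi u\},\qquad A_\mu u:=\cA u .
\]
The result to be proved is \cite[Theorem 1.3]{akk16}.

\begin{thm}\label{t.main}
Under Hypotheses \ref{h.coeff} and \ref{h.mu} we have the following.
\begin{enumerate}[(a)]
\item $A_\mu$ generates a holomorphic semigroup $T_\mu=(T_\mu(t))_{t>0}$ on
$L^\infty(\Omega)$.
\item Each $T_\mu(t)$ is a positive contraction and a strong Feller operator,
that is, a kernel operator with range in $C(\overline\Omega)$. In particular,
$C(\overline\Omega)$ is invariant.
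\item Each $T_\mu(t)$ is compact.
\item For some positive projection $P$ of finite rank and some $\eps>0$,
$M\ge1$,
\[
\|T_\mu(t)-P\|\le Me^{-\eps t}\qquad(t>0).
\]
\end{enumerate}
\end{thm}

Let us compare the two proofs. The one in \cite{akk16} starts from the
holomorphic semigroup for $\mu=0$. This is obtained by the method of Arendt and
Sch\"atzle \cite{as14}, which transfers Stewart's resolvent estimate on $\CR^d$
(\cite{stewart}, \cite[Theorem 3.1.7]{lunardi}) to $\Omega$ by a complex
maximum principle. The boundary condition is then added as a perturbation. It
is controlled by Prokhorov's theorem, a Fredholm alternative, Bernstein's
theorem on completely monotone functions and a domination argument in Banach
lattices. Part (c) is derived from the ultra Feller property of products of
strong Feller operators, and part (d) from the cyclicity of the boundary
spectrum of a positive semigroup.

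We know of no other proof of Theorem~\ref{t.main}. The extension to unbounded
sets in \cite{kunze} builds on the bounded case, and the recent article
\cite{as26} concerns $\mu=0$. The nonlocal Robin problem is solved in
\cite{akk18} by Greiner's perturbation theorem \cite{greiner}, which, as noted
there, does not cover the present boundary condition.\smallskip

The proof below needs none of the tools just listed. It is based on the
inequality
\begin{equation}\label{eq.intro}
|u(x_0)|\le(1-\kappa)\|u\|+\kappa m+r^2\|\lambda u-\cA u\|,
\qquad \kappa=\gamma r^4|\lambda|^2 ,
\end{equation}
where $\Re\lambda\ge0$, $r\le\min\{1,|\lambda|^{-1/2}\}$, $\gamma>0$ is a
constant, and $m$ bounds $|u|$ at the boundary points within distance $r$ of
$x_0$. We use it twice. Away from the boundary we may take $m=0$, and
integration against $\mu(z)$ bounds the boundary values of $u$. Inserting this
bound as $m$ gives the resolvent estimate. Parts (b) and (c) then follow
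quickly from the fact that $T_\mu(t)$ is bounded from $L^d(\Omega)$ to
$C(\overline\Omega)$. We quote two results on partial differential equations.
One is the well-posedness of the Dirichlet problem with real coefficients, on
which \cite{akk16} also relies. The other is the parabolic Aleksandrov maximum
principle of Krylov \cite{k76} and Tso \cite{tso}.\smallskip

Several ingredients are borrowed. Absorbing the spectral parameter into an
additional variable is in the spirit of Agmon \cite{agmon}. Comparing with a
paraboloid and applying the Aleksandrov estimate on a set of small measure is
the standard proof of the first growth lemma in the theory of Krylov and
Safonov \cite{ks}; see e.g.\ \cite[Section 3]{chen}. Our series for the
resolvent is a form of the perturbation formula in \cite{greiner,akk16}, and
the tightness of the measures $\mu(z)$ is also used in \cite{akk16}. Deducing
compactness from an $L^p$--$L^\infty$ bound is familiar from the theory of
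ultracontractive semigroups \cite{davies}. What we have not found in the
literature is \eqref{eq.intro} and the observation behind it: the smallness
condition of the growth lemma holds automatically for
$\Re(e^{\lambda t}u(x))$, since for fixed $x$ this function stays close to
$\|u\|$ only for a short time.\smallskip

Section~\ref{s.semigroups} collects standard material on semigroups, and
Section~\ref{s.elliptic} contains the proof of \eqref{eq.intro}. In
Section~\ref{s.generation} we construct $T_\mu$ and show that it is positive
and contractive. The remaining assertions are proved in Section~\ref{s.feller}.

\section{Semigroups without strong continuity}\label{s.semigroups}

As in \cite{abhn,lunardi}, a \emph{holomorphic semigroup} on a Banach space $X$
is not required to be continuous at $0$. It is a family
$(T(t))_{t>0}\subset\cL(X)$ without common kernel that obeys the semigroup law
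and has a holomorphic extension to a sector around $(0,\infty)$ which is
bounded near $0$. Its \emph{generator} $A$ is determined by
$R(\lambda,A)=\int_0^\infty e^{-\lambda t}T(t)\,dt$ for large $\lambda$. The
following facts can be found in \cite[Section 3.7 and Theorem 1.7.7]{abhn} and
\cite[Propositions 2.1.1 and 2.1.11]{lunardi}.

\begin{thm}\label{t.hol}
Suppose that $\rho(A)$ contains a half-plane $\{\Re\lambda>\omega\}$ on which
$\|\lambda R(\lambda,A)\|$ is bounded. Then $A$ generates a holomorphic
semigroup $T$. For $t>0$ we have $T(t)X\subset D(A)$, the operator $AT(t)$ is
bounded and agrees with $T(t)A$ on $D(A)$, and
\begin{equation}\label{eq.pw}
T(t)x=\lim_{n\to\infty}\big[\tfrac ntR(\tfrac nt,A)\big]^{n+1}x
\qquad(x\in X).
\end{equation}
\end{thm}

We also need a well-known consequence of the spectral theory of compact
operators, whose proof we include.

\begin{lem}\label{l.conv}
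Let $T$ be a holomorphic semigroup of contractions with generator $A$. Assume
that $T(1)$ is compact and that $A$ has no eigenvalue in
$i\CR\setminus\{0\}$. Then there are a projection $P$ of finite rank and
constants $\eps>0$, $M\ge1$ with $\|T(t)-P\|\le Me^{-\eps t}$ for all $t>0$.
\end{lem}

\begin{proof}
Put $S:=T(1)$ and let $\zeta\in\sigma(S)$ with $|\zeta|=1$. The space
$E:=\ker(\zeta-S)$ is nonzero, finite-dimensional, contained in $D(A)$ and
invariant under $A$. By uniqueness of Laplace transforms, $T(t)=e^{tA|_E}$ on
$E$. Since $e^{A|_E}=\zeta I$, the eigenvalues of $A|_E$ lie in $i\CR$, so they
vanish. Thus $e^{tA|_E}$ is a bounded polynomial in $t$, and hence equals $I$.
It follows that $\zeta=1$ and that $T(t)=I$ on $\ker(I-S)$.

Let $P$ be the spectral projection of $S$ at $1$, with $P=0$ if
$1\notin\sigma(S)$. It has finite rank. On its range $S-I$ is nilpotent and the
powers of $S$ are bounded, so $S=I$ there. Therefore $T(t)P=P$ for all $t>0$.
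As $S(I-P)$ has spectral radius less than $1$, we get
$\|S^n-P\|=\|S^n(I-P)\|\le M_0e^{-\eps n}$ for all $n\ge0$ and some $\eps>0$,
$M_0\ge1$. For $n<t\le n+1$ this gives
\[
\|T(t)-P\|=\|T(t-n)(S^n-P)\|\le M_0e^{\eps}e^{-\eps t}.\qedhere
\]
\end{proof}

\section{Maximum principles for elliptic operators}\label{s.elliptic}

\emph{Dirichlet regularity} of $\Omega$ means that each
$\varphi\in C(\partial\Omega)$ has an extension in $C(\overline\Omega)$ which
is harmonic in $\Omega$. A function is \emph{Dini continuous} if its modulus of
continuity $\omega$ satisfies $\int_0^1\omega(t)t^{-1}\,dt<\infty$. The
\emph{uniform exterior cone property} asks that every boundary point be the
vertex of a finite cone of fixed size lying outside $\Omega$. These conditions
are needed only for the following known result.

\begin{thm}\label{t.dirichlet}
Let $\lambda>0$. Given $f\in L^\infty(\Omega)$ and
$\varphi\in C(\partial\Omega)$, exactly one $u\in\Dmax$ satisfies
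$\lambda u-\cA u=f$ and $u|_{\partial\Omega}=\varphi$. If we write
$u=G_\lambda f+H_\lambda\varphi$, then the linear operators $G_\lambda$ and
$H_\lambda$ are positive, and for some constant $C$
\begin{equation}\label{eq.aleks}
\|G_\lambda f\|\le C\|f\|_{L^d(\Omega)},\qquad
\|H_\lambda\varphi\|\le\|\varphi\| .
\end{equation}
\end{thm}

For existence see \cite[Corollary 3.4 and the discussion following it]{as14},
applied with $c_0-\lambda$ in place of $c_0$; the Dini case is due to Krylov
\cite[Theorem 4]{k67}. The solution lies in $W(\Omega)$ by
\cite[Lemma 9.16]{gt}. The other statements are Aleksandrov's maximum principle
\cite[Theorem 9.1]{gt}.\footnote{These sources take $d\ge2$. For $d=1$ one
solves an ordinary differential equation on each component. The maximum
principle shows that the oscillation of the solution over a component tends to
$0$ with its length, so the pieces form a continuous function on
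$\overline\Omega$.}

The second result we quote is the parabolic version of this maximum principle
\cite{k76,tso}, \cite[Theorem 7.1]{lieberman}. The form below is contained in
\cite[Theorem 4.1 and Remark 4.2]{nazarov}; the power of $r$ comes from
rescaling to $r=1$. We write $b=(b_1,\dots,b_d)$.

\begin{thm}\label{t.abp}
There is a constant $C_0$, depending only on $d$, $\eta$ and $\|b\|$, with the
following property. Let $O\subset\Omega$ be a domain contained in a ball of
radius $r\le1$, and let $Q:=O\times(-r^2,0)$. If
$V\in C(\overline Q)\cap W^{2,1}_{d+1,\mathrm{loc}}(Q)$ is real-valued and
$V\le0$ on $\partial O\times[-r^2,0]$ and on $O\times\{-r^2\}$, then
\[
\max_{\overline Q}V\le C_0\,r^{\frac d{d+1}}\,
\big\|(\partial_tV-\cA V)^+\big\|_{L^{d+1}(Q\cap\{V>0\})}.
\]
\end{thm}

In our application the set $\{V>0\}$ is small for the following elementary
reason.

\begin{lem}\label{l.time}
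Let $\lambda\ne0$, $\Re\lambda\ge0$, $|\zeta|\le1$ and $0<\kappa\le\frac14$.
Then the set
\[
J:=\big\{t\in[-|\lambda|^{-1},0]:\Re(e^{\lambda t}\zeta)>1-2\kappa\big\}
\]
has measure at most $32\sqrt\kappa/|\lambda|$.
\end{lem}

\begin{proof}
For $t\in J$ the number $w(t):=e^{\lambda t}\zeta$ satisfies
$\frac12\le|w(t)|\le1$ and $|w(t)-1|^2\le2-2\Re w(t)\le4\kappa$. By the
exponential series, $|e^z-1|\ge(3-e)|z|\ge|z|/4$ for $|z|\le1$. Hence any
$s,t\in J$ satisfy
\[
4\sqrt\kappa\ge|w(s)-w(t)|=|w(t)|\,|e^{\lambda(s-t)}-1|
\ge\tfrac18|\lambda|\,|s-t|.\qedhere
\]
\end{proof}

We come to the central inequality. Balls $B(x_0,r)$ are open.

\begin{prop}\label{p.key}
There is $\gamma\in(0,\frac14]$, depending only on $d$, $\eta$ and the bounds
of $a_{ij}$ and $b_j$, such that the following holds. Let $\lambda\ne0$,
$\Re\lambda\ge0$, $0<r\le\min\{1,|\lambda|^{-1/2}\}$ and
$\kappa:=\gamma r^4|\lambda|^2$. Let $u\in\Dmax$ and $f:=\lambda u-\cA u$. If
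$x_0\in\Omega$, $0\le m\le\|u\|$ and $|u|\le m$ on
$\partial\Omega\cap B(x_0,r)$, then
\[
|u(x_0)|\le(1-\kappa)\|u\|+\kappa m+r^2\|f\| .
\]
\end{prop}

\begin{proof}
We may assume that $u\ne0$ and, after multiplication by a complex number, that
$\|u\|=1$ and $u(x_0)\ge0$. The constant $\gamma\le\frac14$ will be fixed at
the end; note that $\kappa\le\gamma$. Let $O$ be the component of
$\Omega\cap B(x_0,r)$ containing $x_0$, and let $Q:=O\times(-r^2,0)$. With
$\delta:=2\kappa(1-m)$, define on $\overline Q$
\[
V(x,t):=\Re\big(e^{\lambda t}u(x)\big)-1+\delta\psi(x,t),\qquad
\psi(x,t):=1-\frac{|x-x_0|^2-t}{r^2}.
\]
We have $\psi\le1$ and $|e^{\lambda t}|\le1$ on $\overline Q$. If $t=-r^2$ or
$|x-x_0|=r$, then $\psi\le0$ and so $V\le0$. Every other point $x\in\partial O$
lies in $\partial\Omega\cap B(x_0,r)$, and there $V\le m-1+\delta\le0$. Thus
Theorem~\ref{t.abp} applies to $V$.

Put $C_1:=1+2\|\sum_ia_{ii}\|+2\|b\|$. Since $c_0\le0$ and $\delta\psi\le1$, we
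have almost everywhere in $Q$
\begin{align*}
\partial_tV-\cA V
&=\Re(e^{\lambda t}f)+c_0(1-\delta\psi)
+\frac\delta{r^2}\Big(1+2\sum_{i=1}^d a_{ii}+2b\cdot(x-x_0)\Big)\\
&\le\|f\|+C_1\delta r^{-2}.
\end{align*}
Where $V>0$ we have $\Re(e^{\lambda t}u(x))>1-\delta\ge1-2\kappa$. As
$r^2\le|\lambda|^{-1}$, we can apply Lemma~\ref{l.time} with $\zeta=u(x)$ for
each $x\in O$. By Fubini's theorem,
\[
|Q\cap\{V>0\}|\le(2r)^d\cdot32\sqrt\kappa/|\lambda|
=2^{d+5}\sqrt\gamma\,r^{d+2}.
\]
Theorem~\ref{t.abp} now yields
\[
u(x_0)-1+\delta=V(x_0,0)
\le C_0\big(2^{d+5}\sqrt\gamma\big)^{\frac1{d+1}}\big(r^2\|f\|+C_1\delta\big).
\]
Choose $\gamma$ so small that the factor in front of the last bracket is at
most $1/(2C_1)$. Then $u(x_0)\le1-\delta/2+r^2\|f\|$, which is the assertion.
\end{proof}

\section{The generation theorem}\label{s.generation}

We now bring in the boundary condition. The first step is to see that the
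measures $\mu(z)$ cannot concentrate near $\partial\Omega$.

\begin{lem}\label{l.tight}
There is $r_0\in(0,1]$ such that
$N:=\{x\in\Omega:\dist(x,\partial\Omega)<r_0\}$ satisfies
$\mu(z,N)\le\frac12$ for all $z\in\partial\Omega$.
\end{lem}

\begin{proof}
The functions $g_n:=(1-n\dist(\cdot,\partial\Omega))^+$ decrease to $0$ on
$\Omega$. So the continuous functions $\Phi g_n$ decrease to $0$ on the compact
set $\partial\Omega$, and by Dini's theorem $\Phi g_n\le\frac14$ for some $n$.
With $r_0:=1/(2n)$ we have $\one_N\le2g_n$.
\end{proof}

For $\lambda$ in the punctured closed half-plane
$\Lambda:=\{\lambda\in\CC\setminus\{0\}:\Re\lambda\ge0\}$ we put from now on
\[
r:=\min\{r_0,|\lambda|^{-1/2}\},\qquad\kappa:=\gamma r^4|\lambda|^2 .
\]

\begin{prop}\label{p.apriori}
Let $\lambda\in\Lambda$, $u\in\Dmax$ and $f:=\lambda u-\cA u$. Then
\begin{equation}\label{eq.phi}
\|\Phi u\|\le\big(1-\tfrac\kappa2\big)\|u\|+r^2\|f\| .
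\end{equation}
If $u\in D(A_\mu)$, then moreover
\begin{equation}\label{eq.apriori}
|\lambda|\,\|u\|\le4\gamma^{-2}\max\big\{1,(r_0^2|\lambda|)^{-3}\big\}\,\|f\| .
\end{equation}
\end{prop}

\begin{proof}
At points of $\Omega\setminus N$, Proposition~\ref{p.key} applies with $m=0$,
and on $N$ we have $|u|\le\|u\|$. Hence
\[
|u|\le(1-\kappa)\|u\|+\kappa\|u\|\one_N+r^2\|f\|\qquad\text{on }\Omega .
\]
Integrating with respect to $\mu(z)$ and using Lemma~\ref{l.tight}, we obtain
\eqref{eq.phi}.

If $u\in D(A_\mu)$, then Proposition~\ref{p.key} applies at every
$x_0\in\Omega$ with $m=\|\Phi u\|$. Taking the supremum over $x_0$ and then
using \eqref{eq.phi}, we find
\[
\kappa\|u\|\le\kappa\|\Phi u\|+r^2\|f\|
\le\kappa\big(1-\tfrac\kappa2\big)\|u\|+2r^2\|f\| .
\]
So $\|u\|\le4r^2\kappa^{-2}\|f\|$. This is \eqref{eq.apriori}, because
$r^2|\lambda|=\min\{1,r_0^2|\lambda|\}$.
\end{proof}

For real $\lambda$, the resolvent is now given by a geometric series.

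\begin{prop}\label{p.real}
Each $\lambda>0$ belongs to $\rho(A_\mu)$, and $\lambda R(\lambda,A_\mu)$ is a
positive contraction. Furthermore,
$\|R(\lambda,A_\mu)f\|\le C_\lambda\|f\|_{L^d(\Omega)}$ for all
$f\in L^\infty(\Omega)$ and some constant $C_\lambda$.
\end{prop}

\begin{proof}
By \eqref{eq.phi} and \eqref{eq.aleks}, the operator $\Phi H_\lambda$ on
$C(\partial\Omega)$ has norm at most $1-\kappa/2$. Given
$f\in L^\infty(\Omega)$ and $g\in C(\partial\Omega)$, consider the problem
\[
u\in\Dmax,\qquad\lambda u-\cA u=f,\qquad u|_{\partial\Omega}-\Phi u=g .
\]
By Theorem~\ref{t.dirichlet}, its solutions are the functions
$G_\lambda f+H_\lambda\varphi$ with
$(I-\Phi H_\lambda)\varphi=\Phi G_\lambda f+g$. So there is exactly one, namely
\[
u=G_\lambda f+H_\lambda\sum_{n=0}^\infty(\Phi H_\lambda)^n(\Phi G_\lambda f+g),
\]
and it is positive if $f$ and $g$ are. Taking $g=0$, we see that
$\lambda\in\rho(A_\mu)$ and $R(\lambda,A_\mu)\ge0$, and the $L^d$ bound follows
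from \eqref{eq.aleks}.

The function $\one-\lambda R(\lambda,A_\mu)\one$ solves the problem with
$f=-c_0\ge0$ and $g=\one-\Phi\one\ge0$, so it is positive. Thus
$\|\lambda R(\lambda,A_\mu)\|=\|\lambda R(\lambda,A_\mu)\one\|\le1$.
\end{proof}

\begin{thm}\label{t.generation}
We have $\Lambda\subset\rho(A_\mu)$, and $A_\mu$ generates a holomorphic
semigroup $T_\mu$ of positive contractions on $L^\infty(\Omega)$.
\end{thm}

\begin{proof}
The set $\Lambda\cap\rho(A_\mu)$ is open in $\Lambda$, and it is nonempty by
Proposition~\ref{p.real}. It is also closed in $\Lambda$. Indeed, the norm of
the resolvent tends to infinity as $\lambda$ approaches the spectrum, and
\eqref{eq.apriori} excludes this at points of $\Lambda$. As $\Lambda$ is
connected, $\Lambda\subset\rho(A_\mu)$. By \eqref{eq.apriori} again,
\[
\|\lambda R(\lambda,A_\mu)\|\le4\gamma^{-2}\qquad\text{for }\Re\lambda>r_0^{-2}.
\]
So Theorem~\ref{t.hol} applies. Positivity and contractivity pass from
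$\lambda R(\lambda,A_\mu)$ to $T_\mu(t)$ through \eqref{eq.pw}.
\end{proof}

\section{The strong Feller property, compactness and convergence}
\label{s.feller}

An operator $T$ on $L^\infty(\Omega)$ is \emph{strong Feller} in the sense of
\cite{akk16} if its range lies in $C(\overline\Omega)$ and
\[
(Tf)(x)=\int_{\overline\Omega}f(y)\,k(x,dy)\qquad(x\in\overline\Omega)
\]
for all bounded Borel functions $f$ on $\overline\Omega$. Here $k$ is a
\emph{kernel}: the $k(x,\cdot)$ are Borel measures of uniformly bounded
variation, and $k(\cdot,E)$ is measurable for each Borel set $E$.

\begin{prop}\label{p.feller}
For every $t>0$ the operator $T_\mu(t)$ is strong Feller and compact.
\end{prop}

\begin{proof}
The range of $T_\mu(t)$ lies in $D(A_\mu)\subset C(\overline\Omega)$. We have
$T_\mu(t)=(I-A_\mu)T_\mu(t)R(1,A_\mu)$, where $(I-A_\mu)T_\mu(t)$ is bounded on
$L^\infty(\Omega)$. So Proposition~\ref{p.real} gives a constant $K_t$ with
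\begin{equation}\label{eq.ultra}
\|T_\mu(t)f\|\le K_t\|f\|_{L^d(\Omega)}\qquad(f\in L^\infty(\Omega)).
\end{equation}
For each $x\in\overline\Omega$, the positive functional
$f\mapsto(T_\mu(t)f)(x)$ is therefore represented by a function
$0\le p_t(x,\cdot)\in L^{d'}(\Omega)\subset L^1(\Omega)$, where $d'$ is the
exponent conjugate to $d$:
\begin{equation}\label{eq.density}
(T_\mu(t)f)(x)=\int_\Omega p_t(x,y)f(y)\,dy .
\end{equation}
The expression
$k(x,E):=\int_{E\cap\Omega}p_t(x,y)\,dy=(T_\mu(t)\one_E)(x)$ is continuous in
$x$, and it is a positive measure of mass at most $1$ in $E$. This proves the
strong Feller property.

A bounded sequence in $L^\infty(\Omega)$ has a weak$^*$ convergent subsequence,
say $f_n\to f$. By \eqref{eq.density}, $T_\mu(t/2)f_n\to T_\mu(t/2)f$ pointwise
and boundedly, hence in $L^d(\Omega)$. Applying $T_\mu(t/2)$ once more and
using \eqref{eq.ultra}, we conclude that $T_\mu(t)f_n\to T_\mu(t)f$ uniformly.
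Thus $T_\mu(t)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Parts (a), (b) and (c) are contained in Theorem~\ref{t.generation} and
Proposition~\ref{p.feller}. Since
$i\CR\setminus\{0\}\subset\Lambda\subset\rho(A_\mu)$, Lemma~\ref{l.conv}
applies to $T_\mu$. The projection $P$ it provides is a limit of positive
operators and hence positive. This proves (d).
\end{proof}

\begin{rem}
Proposition~\ref{p.key} and the estimate \eqref{eq.apriori} use neither the
continuity of the $a_{ij}$ nor any regularity of $\partial\Omega$. The proof
therefore gives Theorem~\ref{t.main} for every bounded open set and all bounded
measurable, uniformly elliptic $a_{ij}$ for which the conclusion of
Theorem~\ref{t.dirichlet} holds. It also shows that the holomorphic estimate
depends on $\Omega$ and $\mu$ only through the number $r_0$ of
Lemma~\ref{l.tight}.
\end{rem}

\end{document}
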